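\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=black]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\T}{\mathbb T^2}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ts}{\theta_{\mathrm{start}}}
\newcommand{\te}{\theta_{\mathrm{end}}}

\title[Flexibility for SQG by identical vortex pairs]
{Flexibility for the SQG Equation above $L^{4/3}$\\ by Identical Vortex Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the flexibility and nonuniqueness theorems of
Bru\`e, Jin, and Nguyen for the inviscid surface quasi-geostrophic equation on
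the torus. We show that any two smooth mean-zero states are joined exactly by a
momentum weak solution
\[
\theta\in C([0,1];L^{p_*}(\T)),\qquad p_*=\tfrac43+\tfrac1{3000}.
\]
This implies both of their theorems, which concern the exponent
$\frac43+10^{-5}$. Each step of the iteration uses one explicit building block,
a short-lived pair of radial bumps of opposite sign. Congruent copies of the
pair are released one after another, at points sampled from the error. The
proof needs no exact traveling wave, no variable radius, no averaging along
closed orbits, and no bilinear singular-integral estimate.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns rough solutions of the inviscid surface quasi-geostrophic
(SQG) equation
\begin{equation}\label{eq:sqg}
\partial_t\theta+\dv(\theta u)=0,\qquad
u=\mathcal R^\perp\theta:=\nabla^\perp\Lambda^{-1}\theta,
\end{equation}
on $\T=\mathbb R^2/\mathbb Z^2$. Here $\Lambda=(-\Delta)^{1/2}$,
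$x^\perp=(-x_2,x_1)$, and $\theta(\cdot,t)$ has mean zero for each $t$. For the
geophysical origin of the model and its analogy with the three-dimensional
Euler equations, see \cite{CMT}.

\subsection{The momentum formulation and the exponent
\texorpdfstring{$4/3$}{4/3}}

We use the notion of solution of \cite{BSV,BJN}. Put
$v=\nabla^\perp(-\Delta)^{-1}\theta$, so that $u=\Lambda v$ and
$\operatorname{curl}v=-\theta$. We call $\theta$ a \emph{weak solution} on
$[0,1]$ if $v\in L^2(0,1;H^{1/2})$ and
\begin{equation}\label{eq:weak}
\mathcal M(\theta,\phi):=\int_0^1\Big(\langle v_i,\partial_t\phi_i\rangle
+\langle\Lambda v_j,v_i\partial_j\phi_i\rangle
-\tfrac12\langle\partial_iv_j,[\Lambda,\phi_i]v_j\rangle\Big)\,dt
\end{equation}
vanishes for all divergence-free
$\phi\in C_c^\infty(\T\times(0,1);\mathbb R^2)$. The operator
$[\Lambda,\phi_i]$ has order zero, so \eqref{eq:weak} is a continuous function
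of $v\in L^2_tH^{1/2}_x$. For $4/3\le p<\infty$ the map $\theta\mapsto v$ is
bounded from $L^p$ to $W^{1,p}$, and $W^{1,p}$ embeds in $H^{1/2}\cap L^4$.
Hence $\mathcal M(\cdot,\phi)$ is continuous on mean-zero functions in
$C([0,1];L^p)$. Existence of weak solutions goes back to Resnick \cite{Res} and
Marchand \cite{Mar}; see \cite{CIN} for recent work at the critical exponent.

\subsection{Main result}

Set
\[
p_*:=\frac43+\frac1{3000}.
\]

\begin{theorem}[Flexibility]\label{thm:flex}\leavevmode
\begin{enumerate}
\item[(a)] For all mean-zero $\ts,\te\in C^\infty(\T)$ there is a mean-zero
weak solution $\theta\in C([0,1];L^{p_*}(\T))$ with $\theta(\cdot,0)=\ts$ and
$\theta(\cdot,1)=\te$.
\item[(b)] Let $4/3\le p\le p_*$ and $\varepsilon>0$. For all mean-zero
$\ts,\te\in L^p(\T)$ there is a mean-zero weak solution
$\theta\in C([0,1];L^p(\T))$ with
\[
\|\theta(\cdot,0)-\ts\|_{L^p}\le\varepsilon,\qquad
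\|\theta(\cdot,1)-\te\|_{L^p}\le\varepsilon.
\]
Its velocities satisfy $v\in C([0,1];W^{1,p})\subset C([0,1];L^4)$ and
$u\in C([0,1];L^p)$.
\end{enumerate}
\end{theorem}

Part (b) with $p=\frac43+10^{-5}$ is the main theorem of Bru\`e, Jin, and
Nguyen \cite[Theorem~1.1]{BJN}. Because the endpoints in (a) are attained
exactly, we also recover \cite[Theorem~1.2]{BJN}, with an explicit dense set of
data.

\begin{theorem}[Nonuniqueness]\label{thm:nonuniq}
Every smooth mean-zero function on $\T$ is the initial value of infinitely many
weak solutions in $C([0,1];L^{p_*}(\T))$.
\end{theorem}

The exact endpoints and the larger exponent are by-products; our purpose is to
simplify the proof. The only singular-integral theory used in the construction
is the form of the kernel of the periodic Riesz transforms and their
boundedness on $L^m$ for $1<m<\infty$.

\subsection{Convex integration and earlier work}

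De Lellis and Sz\'ekelyhidi \cite{DLS} introduced iterations of the present
type for the Euler equations. For SQG, nonuniqueness was first proved by
Buckmaster, Shkoller, and Vicol \cite{BSV}. Isett and Ma \cite{IM} gave a proof
at the level of the scalar, with an error in double-divergence form, and our
way of measuring the error is a dual version of theirs. The Onsager threshold
was reached in \cite{DGR,IL}. In all of these SQG constructions the scalar is
controlled in spaces of negative regularity.

The closest works are \cite{BCK} and \cite{BJN}. Bru\`e, Colombo, and Kumar
\cite{BCK} constructed flexible Euler flows with vorticity in $C_tL^p$ for some
$p>1$. Bru\`e, Jin, and Nguyen \cite{BJN} adapted the method to SQG, and Nguyen
and Wang \cite{NW} adapted it to the Navier--Stokes equations. We take the basic
mechanism from \cite{BCK,BJN}. A single fast dipole is present at each time,
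and changing its impulse produces a source. The source is replaced by a wider
one, whose time average cancels the error, and a time corrector removes the
oscillating remainder. Time correctors appear earlier in \cite{BV,CL}.

Three other ingredients are classical. The first is the approximation of point
vortices by concentrated bumps; see \cite{MP}, and \cite{ADDMW} for generalized
SQG pairs. The second is the symmetrized form of the nonlinearity, used by
Delort \cite{Del} and Schochet \cite{Sch} for Euler and, as a commutator, in
\cite{Res,Mar} for SQG. The third is Maurey's empirical method \cite{Pis}. Our
contribution is to use these three tools to remove most of the construction in
\cite{BJN}.

\subsection{Overview of the scheme}

\subsubsection*{An explicit block}
The block of \cite{BJN} is obtained by localizing the exact traveling wave of
\cite{CQZZ}. We use two radial bumps of radius $r$ and masses $\pm\Gamma$, at
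distance $b\gg r$. Each bump is a steady state in the plane, and is carried
almost rigidly by the other. The pair exerts a stress of size
$A\simeq\Gamma^2/b$, has $L^{4/3}$ norm of order $(Ab/r)^{1/2}$, and solves the
equation up to an error $A(r/b)^2$. That accuracy is enough.

\subsubsection*{Identical copies}
In \cite{BCK,BJN} the dipole follows a long closed geodesic, and its radius
changes along the way to match the error. Our pair is switched on, travels a
short distance $\ell$, and is switched off. Its shape never changes. The size
of the error at a point is recorded by how often a pair is released nearby, and
a variance computation provides suitable release points.

\subsubsection*{A dual norm}
We test the error of the scalar equation against functions with bounded
Hessian. Pressures, divergence correctors and anti-divergence operators then
do not appear. Young's inequality takes the place of the null-form estimate of
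\cite{BJN}, which rests on a Christ--Journ\'e commutator bound. The solution is
never mollified, and no bound on the time derivative of the error is needed.

\subsubsection*{Choice of scales}
The following informal count explains the exponents in
Section~\ref{sec:iteration}. Suppose that the old error varies at scale $1/M$,
and neglect low powers of $A$. About $M^2$ pairs are needed to resolve it. The
time corrector is then small if $b\ll M^{-7/3}$, so each step must raise the
frequency to a power above $7/3$. On the other hand, the perturbation is small
only if $r/b\gg A$, so each step can raise the error only to a power below $3$.
We use the power $5/2$.

\subsection{Further directions}
The Hamiltonian $\frac12\|\Lambda^{-1/2}\theta\|_{L^2}^2$ is conserved when
$\theta\in L^3_{t,x}$ \cite{IV}, and \cite{BJN} asks whether flexibility holds
for all $p<3$. We have not optimized $p_*$, but the present argument stays
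close to $4/3$ and leaves that question open.

\subsection{Organization of the paper}
The vortex pair is analyzed in Section~\ref{sec:block}. In
Section~\ref{sec:iteration} we state the iteration step, deduce both theorems,
and define the perturbation. Section~\ref{sec:estimates} completes the proof of
the step. Two elementary lemmas are proved in the Appendix.

\section{Vortex-pair building blocks}\label{sec:block}

\subsection{Dual norms and the symmetrized nonlinearity}

For a mean-zero distribution $f$ on $\T$ and $k=1,2$, let
\[
\|f\|_{-k}:=\sup\big\{\langle f,\varphi\rangle:\
\varphi\in C^\infty(\T),\ \|\nabla^k\varphi\|_{L^\infty}\le1\big\}.
\]
Fix a radial $\rho\in C_c^\infty(B_1)$ with $\rho\ge0$ and $\int\rho=1$, and put
$\rho_\epsilon=\epsilon^{-2}\rho(\cdot/\epsilon)$. Functions supported in a
small disc are also regarded as functions on $\T$. For a unit vector $\xi$ we
write
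\[
D_\xi:=\partial_\xi\partial_{\xi^\perp}.
\]
The constants in $\lesssim$, $\simeq$ and $O(\cdot)$ depend only on $\rho$ and
on the Lebesgue exponents involved.

On $\mathbb R^2$, the operator $\mathcal R^\perp$ is principal-value
convolution with
\[
K_0(x)=-\frac{x^\perp}{2\pi|x|^3}.
\]
On $\T$ it is principal-value convolution with an odd periodic kernel $K$, and
$K-K_0$ is bounded on $[-\frac12,\frac12]^2$; see \cite{CZ}. For smooth $f,g$
define
\[
N(f,g):=\tfrac12\dv\big(f\,\mathcal R^\perp g+g\,\mathcal R^\perp f\big).
\]
Thus \eqref{eq:sqg} reads $\partial_t\theta+N(\theta,\theta)=0$. Since $K$ is
odd,
\begin{equation}\label{eq:sym}
\langle N(f,g),\varphi\rangle
=-\frac12\iint K(x-y)\cdot\big(\nabla\varphi(x)-\nabla\varphi(y)\big)
f(x)g(y)\,dx\,dy .
\end{equation}

\subsection{The block and its estimates}

The block involves four lengths: the radius $r$ of the bumps, their separation
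$b$, the width $h$ of the source, and the distance $\ell$ traveled.

\begin{proposition}[Vortex pair]\label{prop:block}
Let $A>0$, $0<4r\le b\le h\le\ell\le\frac1{10}$, and
$T:=\ell\,b^{3/2}A^{-1/2}$. For every unit vector $\xi$ there are smooth
functions $W_\xi,S_\xi$ on $\T\times[0,T]$ with zero spatial mean, such that
$W_\xi$ vanishes at $t=0$ and $t=T$ and the following hold.
\begin{enumerate}
\item[(i)] At every time,
\[
\|\partial_tW_\xi+N(W_\xi,W_\xi)-S_\xi\|_{-2}
\lesssim A\Big(\frac h\ell+\frac{r^2}{b^2}\Big).
\]
\item[(ii)] There is a smooth probability density $g_\xi$, supported within
distance $O(\ell)$ of the origin, such that
\[
\fint_0^TS_\xi\,dt=A\,D_\xi g_\xi,\qquad \|g_\xi\|_{L^2}\lesssim h^{-1}.
\]
\item[(iii)] At every time, and for $1\le m\le2$,
\[
\|W_\xi\|_{L^m}\lesssim(Ab)^{1/2}r^{\frac2m-2},\qquad
\|S_\xi\|_{L^m}\lesssim\frac A\ell\,h^{\frac2m-3},\qquad
\|\partial_tW_\xi\|_{-1}+\|S_\xi\|_{-1}\lesssim\frac Ab .
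\]
\end{enumerate}
\end{proposition}

\begin{proof}
Given $X\in\mathbb R^2$, set
\[
\rho^+=\rho_r(\cdot-X-b\xi^\perp),\qquad\rho^-=\rho_r(\cdot-X),\qquad
d\nu=\rho^+(x)\rho^-(y)\,dx\,dy .
\]
Under the probability measure $\nu$, the difference $\zeta=x-y$ has density
$(\rho_r*\rho_r)(\zeta-b\xi^\perp)$. This density does not depend on $X$, is
supported in $B_{b/2}(b\xi^\perp)$, and is even in the coordinate
$\zeta\cdot\xi$. Since
\[
K_0(\zeta)=\frac{(\zeta\cdot\xi^\perp)\,\xi-(\zeta\cdot\xi)\,\xi^\perp}
{2\pi|\zeta|^3},
\]
it follows that
\begin{equation}\label{eq:kappa}
\int K_0(x-y)\,d\nu=\kappa\,\xi\qquad\text{for a constant }\kappa\simeq b^{-2}.
\end{equation}
Define the strength and the position of the pair by
\[
\Gamma(t)=\Big(\frac{2A}{\kappa b}\Big)^{1/2}\sin\frac{\pi t}T,\qquad
X'(t)=-\kappa\,\Gamma(t)\,\xi,\qquad X(0)=0,
\]
and, with $X=X(t)$, let
\[
W_\xi:=\Gamma\,(\rho^+-\rho^-),\qquad
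S_\xi:=-b\,\Gamma'\,\partial_{\xi^\perp}\rho_h(\cdot-X).
\]
By the choice of $T$,
\begin{equation}\label{eq:sizes}
\Gamma^2\lesssim Ab,\qquad b\,|\Gamma'|\lesssim A/\ell,\qquad|X|\lesssim\ell .
\end{equation}

\emph{Proof of (i).} For a test function $\varphi$ write
$\Phi(x,y)=\nabla\varphi(x)-\nabla\varphi(y)$. Differentiating in time gives
\begin{equation}\label{eq:dtW}
\langle\partial_tW_\xi,\varphi\rangle
=\Gamma'\int\big(\varphi(x)-\varphi(y)\big)\,d\nu
-\Gamma^2\int\kappa\xi\cdot\Phi\,d\nu .
\end{equation}
Now assume $\|\nabla^2\varphi\|_{L^\infty}\le1$, and apply \eqref{eq:sym} with
$f=g=W_\xi$. The support of $W_\xi$ has diameter at most $2b$, so replacing $K$
by $K_0$ changes the result by $O(\Gamma^2b)$. After this replacement the two
self-interactions vanish. Indeed, the planar stream function $\psi^\pm$ of
$\rho^\pm$ is radial about the same center as $\rho^\pm$, and hence
$\dv(\rho^\pm\nabla^\perp\psi^\pm)=0$. The two cross terms are equal, and we
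obtain
\[
\langle N(W_\xi,W_\xi),\varphi\rangle
=\Gamma^2\int K_0(x-y)\cdot\Phi\,d\nu+O(\Gamma^2b).
\]
Write $\varphi_\epsilon=\rho_\epsilon*\varphi$. Adding \eqref{eq:dtW} and
subtracting the source, we find
\begin{align*}
\langle\partial_tW_\xi+N(W_\xi,W_\xi)-S_\xi,\varphi\rangle
={}&\Gamma'\big[\varphi_r(X+b\xi^\perp)-\varphi_r(X)
-b\,\partial_{\xi^\perp}\varphi_h(X)\big]\\
&+\Gamma^2\int\big(K_0(x-y)-\kappa\xi\big)\cdot\Phi\,d\nu+O(\Gamma^2b).
\end{align*}
The square bracket is $O(bh)$, by Taylor's formula and the bound
$|\nabla\varphi_r-\nabla\varphi_h|\le2h$. In the integral, the first factor has
mean zero by \eqref{eq:kappa}. It is $O(r/b^3)$ on the support of $\nu$, because
$|\nabla K_0|\lesssim b^{-3}$ on $B_{2r}(b\xi^\perp)$. On the same support,
$\Phi$ is within $2r$ of the constant $\Phi(X+b\xi^\perp,X)$. The integral is
therefore $O(r^2/b^3)$. By \eqref{eq:sizes}, the three terms are $O(Ah/\ell)$,
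$O(Ar^2/b^2)$ and $O(Ab^2)$. Since $b^2\le h/\ell$, this proves (i).

\emph{Proof of (ii).} As $\Gamma(0)=\Gamma(T)=0$, integration by parts in time
gives
\[
\fint_0^TS_\xi\,dt=\kappa b\fint_0^T\Gamma^2\,D_\xi\rho_h(\cdot-X)\,dt
=A\,D_\xi g_\xi,\qquad
g_\xi:=\fint_0^T2\sin^2\Big(\frac{\pi t}T\Big)\rho_h(\cdot-X(t))\,dt .
\]
The function $g_\xi$ is an average of translates of $\rho_h$ by vectors of
length $O(\ell)$, so it has the stated properties.

\emph{Proof of (iii).} The $L^m$ bounds follow from \eqref{eq:sizes} by
scaling. Moreover $\|S_\xi\|_{-1}\le b|\Gamma'|\lesssim A/b$, and
\eqref{eq:dtW} gives
$\|\partial_tW_\xi\|_{-1}\lesssim b|\Gamma'|+\kappa\Gamma^2\lesssim A/b$.
\end{proof}

\section{Convex-integration iteration}\label{sec:iteration}

\subsection{Approximate solutions and the iteration statement}

Let $\mu$ be a positive integer. An \emph{approximate solution} on $[0,\mu]$ is
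a continuous function $\theta$ on $\T\times[0,\mu]$ with zero spatial mean,
such that $[0,\mu]$ can be divided into finitely many closed intervals $J$ with
$\theta\in C^\infty(\T\times J)$. Its \emph{error} is
\[
E[\theta]:=\partial_t\theta+N(\theta,\theta).
\]
All norms below are spatial. Inequalities between them are meant at every time,
apart from the finitely many times at which a term may jump. The inductive
hypothesis is
\begin{equation}\label{eq:H}
\|E[\theta]\|_{-2}\le\lambda^{-5.1},\qquad
\|E[\theta]\|_{-1}+\|\theta\|_{L^2}^2\le\lambda^{500}.
\end{equation}

\begin{proposition}[Iteration step]\label{prop:step}
There is a constant $\lambda_*$, independent of $\mu$, with the following
property. Let $\lambda\ge\lambda_*$ be an integer, and let $\theta$ be an
approximate solution on $[0,\mu]$ that satisfies \eqref{eq:H} and
$\|\theta\|_{L^{p_*}}\le1$. Then there is an approximate solution
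$\tilde\theta$ on $[0,\mu]$ that satisfies \eqref{eq:H} with
$\lceil\lambda^{5/2}\rceil$ in place of $\lambda$, and
\[
\|\tilde\theta-\theta\|_{L^{p_*}}\le\lambda^{-1/40},\qquad
\tilde\theta=\theta\quad\text{at }t=0\text{ and }t=\mu .
\]
\end{proposition}

\subsection{Proof of Theorem \ref{thm:flex}}

Let $\ts,\te$ be smooth with mean zero. Put
$\lambda_{q+1}=\lceil\lambda_q^{5/2}\rceil$, where the integer
$\lambda_0\ge\lambda_*$ is so large that $\sum_q\lambda_q^{-1/40}\le\frac12$.
As is customary, we use the scaling of the equation to make the first error
small. Set
\[
\Theta(\cdot,t)=(1-t)\ts+t\te,\qquad
\theta_0(\cdot,t)=\mu^{-1}\Theta(\cdot,t/\mu)\quad(0\le t\le\mu).
\]
Then $E[\theta_0](\cdot,t)=\mu^{-2}E[\Theta](\cdot,t/\mu)$. We can therefore fix
an integer $\mu$ so large that $\theta_0$ satisfies \eqref{eq:H} with
$\lambda=\lambda_0$, and $\|\theta_0\|_{L^{p_*}}\le\frac12$.

Repeated use of Proposition~\ref{prop:step} gives approximate solutions
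$\theta_q$ that satisfy \eqref{eq:H} with $\lambda=\lambda_q$ and
$\|\theta_{q+1}-\theta_q\|_{L^{p_*}}\le\lambda_q^{-1/40}$. The condition
$\|\theta_q\|_{L^{p_*}}\le1$ persists by the choice of $\lambda_0$. The
functions $\Theta_q(\cdot,t):=\mu\,\theta_q(\cdot,\mu t)$ thus converge in
$C([0,1];L^{p_*})$ to a mean-zero limit $\theta$. Each of them equals $\ts$ at
$t=0$ and $\te$ at $t=1$, so the same is true of $\theta$. Also,
$\|E[\Theta_q]\|_{-2}\le\mu^2\lambda_q^{-5.1}$.

It remains to check that $\theta$ is a weak solution. Let $\phi$ be a
divergence-free test field, and write $\phi=\nabla^\perp\varphi+c(t)$ with
$\varphi\in C_c^\infty(\T\times(0,1))$. Let $v,u$ be the velocities of
$\Theta_q$, which are smooth in space. Since $\dv\phi=0$,
\[
-\tfrac12\langle\partial_iv_j,[\Lambda,\phi_i]v_j\rangle
=-\tfrac12\langle\partial_iu_j,\phi_iv_j\rangle
+\tfrac12\langle\partial_iv_j,\phi_iu_j\rangle
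=\langle u_j\partial_iv_j,\phi_i\rangle .
\]
Hence the two quadratic terms in \eqref{eq:weak} add up to
\[
\langle u_j(\partial_iv_j-\partial_jv_i),\phi_i\rangle
=\langle\Theta_qu^\perp,\phi\rangle
=\langle\Theta_qu,\nabla\varphi\rangle .
\]
Here we used $\operatorname{curl}v=-\Theta_q$ and $\int\Theta_qu\,dx=0$; the
latter holds because the Riesz transforms are skew-adjoint. Since also
$\langle v,\partial_t\phi\rangle=\langle\Theta_q,\partial_t\varphi\rangle$, we
obtain
\[
\mathcal M(\Theta_q,\phi)=-\int_0^1\langle E[\Theta_q],\varphi\rangle\,dt
\longrightarrow0 .
\]
By the continuity noted after \eqref{eq:weak}, $\mathcal M(\theta,\phi)=0$.
This proves (a).

For (b), apply (a) to smooth mean-zero functions within $\varepsilon$ of $\ts$
and $\te$ in $L^p$, and use $L^{p_*}\subset L^p$. The assertions about $v$ and
$u$ follow from the boundedness of the Riesz transforms and the embedding
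$W^{1,4/3}\subset L^4$. \qed

\subsection{Proof of Theorem \ref{thm:nonuniq}}
Keep $\ts$ fixed in Theorem~\ref{thm:flex}(a) and vary $\te$. \qed

\subsection{Parameters}

We now begin the proof of Proposition~\ref{prop:step}. Throughout, $\lambda$ is
a sufficiently large integer, and no implicit constant depends on $\lambda$,
$\mu$ or $\theta$. We use the blocks of Proposition~\ref{prop:block} with
\begin{equation}\label{eq:param}
A=\lambda^{-5},\qquad\ell=\lambda^{-514},\qquad h=\lambda^{-522},\qquad
b=\lambda^{-1241},\qquad r=\lambda^{-1245}.
\end{equation}
Each block lives for a time $T=\lambda^{-2373}$. The blocks are released in
groups of $n$, and a group takes time $\tau$, where
\[
n=\lambda^{1060},\qquad\tau=nT=\lambda^{-1313}.
\]
Only the four directions $\xi_i=(\cos\frac{i\pi}4,\sin\frac{i\pi}4)$,
$0\le i\le3$, are needed. We write $W_i,S_i,g_i,D_i$ for the objects attached to
$\xi_i$. Then
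\begin{equation}\label{eq:D}
D_0=-D_2=\partial_1\partial_2,\qquad
D_1=-D_3=\tfrac12(\partial_2^2-\partial_1^2),\qquad
D_0^2+D_1^2=\tfrac14\Delta^2 .
\end{equation}

\subsection{Error decomposition by sampling}

The next lemma selects the release points and the directions.

\begin{lemma}[Sampling]\label{lem:sample}
Let $F\in C^\infty(\T)$ have mean zero, with $\|F\|_{-2}\le\lambda^{-5.1}$ and
$\|F\|_{-1}\le\lambda^{500}$. There are $y_1,\dots,y_n\in\T$ and
$i_1,\dots,i_n\in\{0,1,2,3\}$ such that
\[
\Big\|\rho_\ell*F+\frac An\sum_{j=1}^nD_{i_j}g_{i_j}(\cdot-y_j)\Big\|_{-2}
\lesssim\lambda^{-13}.
\]
\end{lemma}

\begin{proof}
Let $\chi_i=-4\Delta^{-2}D_i\rho_\ell$ and $f_i=\chi_i*F$. Fix $m>1$ by
$514(2-\frac2m)=\frac1{20}$. The entries of $\nabla^2\Delta^{-2}D_i$ are
polynomials in the Riesz transforms, so
\[
\|\nabla^2\chi_i\|_{L^1}\le\|\nabla^2\chi_i\|_{L^m}
\lesssim\|\rho_\ell\|_{L^m}\lesssim\lambda^{1/20}.
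\]
Apply Lemma~\ref{lem:conv} to $\chi_i*F$ with $k=2$, and to $(\nabla\chi_i)*F$
with $k=1$. This gives
\[
\|f_i\|_{L^1}\lesssim\lambda^{-1/20}A,\qquad
\|\nabla f_i\|_{L^1}\lesssim\lambda^{501}.
\]
For large $\lambda$ we can therefore choose a constant $c\ge0$ such that the
nonnegative Lipschitz functions $a_i:=\max(f_i,0)+c$ satisfy
$\sum_i\int a_i=A$. By \eqref{eq:D} we have $f_2=-f_0$ and $f_3=-f_1$, and so,
in the sense of distributions,
\begin{equation}\label{eq:decomp}
\sum_{i=0}^3D_ia_i=D_0f_0+D_1f_1=-\rho_\ell*F .
\end{equation}
Since $|\nabla a_i|\le|\nabla f_i|$, Proposition~\ref{prop:block}(ii) gives
\begin{equation}\label{eq:bias}
\|g_i*a_i-a_i\|_{L^1}\lesssim\ell\,\|\nabla a_i\|_{L^1}\lesssim\lambda^{-13}.
\end{equation}

Draw $(y_1,i_1),\dots,(y_n,i_n)$ independently from the probability density
$a_i(y)/A$ on $\T\times\{0,1,2,3\}$, and set
\[
\hat a_i:=\frac An\sum_{j:\,i_j=i}g_i(\cdot-y_j).
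\]
For each $x$, the value $\hat a_i(x)$ is the average of $n$ independent copies
of $A\,\mathbf 1_{\{i_1=i\}}\,g_i(x-y_1)$, whose mean is $(g_i*a_i)(x)$. Bound
the variance by the second moment and integrate in $x$ to get
\[
\mathbb E\sum_i\|\hat a_i-g_i*a_i\|_{L^2}^2
\le\frac{A^2}n\max_i\|g_i\|_{L^2}^2\lesssim\frac{A^2}{nh^2}=\lambda^{-26}.
\]
Fix an outcome for which the sum does not exceed its expectation. Together with
\eqref{eq:bias}, this gives $\|\hat a_i-a_i\|_{L^1}\lesssim\lambda^{-13}$ for
each $i$. By \eqref{eq:decomp}, the function in the statement equals
$\sum_iD_i(\hat a_i-a_i)$. The lemma follows because
$\|D_if\|_{-2}\le\|f\|_{L^1}$ for every $f\in L^1$.
\end{proof}

\subsection{Time partition and principal perturbation}

Write $E=E[\theta]$. Since $\mu/\tau$ is an integer, we can divide $[0,\mu]$
into intervals $I=[t_I,t_I+\tau]$. On each of them, \eqref{eq:H} allows us to
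apply Lemma~\ref{lem:sample} to $F=\fint_IE\,dt$. Using the resulting points and
directions, we run the $n$ blocks in succession. With $t_j=t_I+(j-1)T$, set
\[
w(x,t):=W_{i_j}(x-y_j,t-t_j),\qquad S(x,t):=S_{i_j}(x-y_j,t-t_j)
\qquad(t_j\le t<t_j+T),
\]
and put $w(\cdot,\mu)=0$. Each $W_i$ vanishes at both ends of its lifetime.
Hence $w$ is continuous on $\T\times[0,\mu]$ and vanishes at $t=0$ and $t=\mu$.

\subsection{Time corrector}

Let $G:=\rho_\ell*E+S$. For $t\in I$ define
\[
\bar G(\cdot,t):=\fint_IG(\cdot,t')\,dt',\qquad
z(\cdot,t):=\int_{t_I}^t(\bar G-G)(\cdot,t')\,dt' .
\]
Then $z$ vanishes at both ends of every $I$. By
Proposition~\ref{prop:block}(ii), $\bar G$ is exactly the function estimated in
Lemma~\ref{lem:sample}, so
\begin{equation}\label{eq:Gbar}
\|\bar G\|_{-2}\lesssim\lambda^{-13}.
\end{equation}

\subsection{The new approximate solution and its error}

Set
\[
\tilde\theta:=\theta+w+z .
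\]
This is an approximate solution, and it agrees with $\theta$ at $t=0$ and
$t=\mu$. Its error is
\begin{equation}\label{eq:crude}
E[\tilde\theta]=E+\partial_tw+\bar G-G
+N(\tilde\theta,\tilde\theta)-N(\theta,\theta).
\end{equation}
Expanding $G$ and the quadratic term, we can also write it as
\begin{equation}\label{eq:new}
\begin{aligned}
E[\tilde\theta]={}&\bar G+(E-\rho_\ell*E)+\big(\partial_tw+N(w,w)-S\big)\\
&+2N(\theta,w)+N(z,2\theta+2w+z).
\end{aligned}
\end{equation}

\section{Perturbation and error estimates}\label{sec:estimates}

At any given time, $(w,S)$ is a translate of a single block. The bounds of
Proposition~\ref{prop:block} therefore apply to $w$ and $S$ as they stand.

\subsection{Perturbation estimates}

For $1\le m\le2$ put $s_m=\frac32-\frac2m$. Lemma~\ref{lem:conv} and
\eqref{eq:H} give
\[
\|\rho_\ell*E\|_{L^m}\lesssim A\,\ell^{\frac2m-4}
\le\frac A\ell\,h^{\frac2m-3},
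\]
which is the bound satisfied by $S$. Since
$\|z\|_{L^m}\le2\tau\sup_t\|G\|_{L^m}$, Proposition~\ref{prop:block}(iii) and
\eqref{eq:param} yield
\[
\|w\|_{L^m}\lesssim\Big(\frac{Ab}r\Big)^{1/2}r^{-s_m}
=\lambda^{-\frac12+1245s_m},\qquad
\|z\|_{L^m}\lesssim\frac{\tau A}{\ell h^{3/2}}\,h^{-s_m}
=\lambda^{-21+522s_m}.
\]
We need three exponents, for which $s_{8/7}=-\frac14$,
$s_{p_*}=\frac3{8002}$ and $s_2=\frac12$. As $1245s_{p_*}<0.47$, we obtain
\begin{equation}\label{eq:wz}
\begin{gathered}
\|w\|_{L^{8/7}}\lesssim\lambda^{-311},\qquad
\|w\|_{L^{p_*}}\lesssim\lambda^{-0.03},\qquad
\|w\|_{L^2}\lesssim\lambda^{622},\\
\|z\|_{L^{p_*}}\lesssim\lambda^{-20},\qquad
\|z\|_{L^2}\lesssim\lambda^{240}.
\end{gathered}
\end{equation}
In particular,
\begin{equation}\label{eq:out1}
\|\tilde\theta-\theta\|_{L^{p_*}}\lesssim\lambda^{-0.03},\qquad
\|\tilde\theta\|_{L^2}^2\lesssim\lambda^{1244}.
\end{equation}

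\subsection{Error estimates}

The first term of \eqref{eq:new} is bounded in \eqref{eq:Gbar}. For the next
two, Lemma~\ref{lem:conv} and Proposition~\ref{prop:block}(i) give
\begin{align*}
\|E-\rho_\ell*E\|_{-2}&\le\ell\,\lambda^{500}=\lambda^{-14},\\
\|\partial_tw+N(w,w)-S\|_{-2}
&\lesssim A\Big(\frac h\ell+\frac{r^2}{b^2}\Big)=2\lambda^{-13}.
\end{align*}
Lemma~\ref{lem:bilinear} applies to the last two terms, because
$\frac12+\frac78$ and $\frac2{p_*}$ both lie in $[1,\frac32)$. By \eqref{eq:H},
\eqref{eq:wz} and the assumption $\|\theta\|_{L^{p_*}}\le1$,
\begin{align*}
\|N(\theta,w)\|_{-2}&\lesssim\|\theta\|_{L^2}\|w\|_{L^{8/7}}
\lesssim\lambda^{250-311}=\lambda^{-61},\\
\|N(z,2\theta+2w+z)\|_{-2}
&\lesssim\|z\|_{L^{p_*}}\|2\theta+2w+z\|_{L^{p_*}}\lesssim\lambda^{-20}.
\end{align*}
Altogether,
\begin{equation}\label{eq:out2}
\|E[\tilde\theta]\|_{-2}\lesssim\lambda^{-13}.
\end{equation}

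For the stronger norm we estimate \eqref{eq:crude} term by term. By
\eqref{eq:H}, Proposition~\ref{prop:block}(iii) and Lemma~\ref{lem:conv}, each
of $E$, $\partial_tw$, $G$ and $\bar G$ is $O(\lambda^{500}+A/b)$ in
$\|\cdot\|_{-1}$, and $A/b=\lambda^{1236}$. Lemma~\ref{lem:bilinear} and
\eqref{eq:out1} then give
\begin{equation}\label{eq:out3}
\|E[\tilde\theta]\|_{-1}
\lesssim\lambda^{1236}+\|\tilde\theta\|_{L^2}^2+\|\theta\|_{L^2}^2
\lesssim\lambda^{1244}.
\end{equation}

\subsection{Closing the induction}

Let $\tilde\lambda=\lceil\lambda^{5/2}\rceil$. Then
$\tilde\lambda^{-5.1}\simeq\lambda^{-12.75}$ and
$\tilde\lambda^{500}\ge\lambda^{1250}$. Since
\[
0.03>\tfrac1{40},\qquad13>12.75,\qquad1244<1250,
\]
each of \eqref{eq:out1}, \eqref{eq:out2} and \eqref{eq:out3} is better than the
required bound by a positive power of $\lambda$. Taking $\lambda_*$ large
absorbs the implicit constants and proves Proposition~\ref{prop:step}. \qed

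\appendix
\section{Auxiliary estimates in the dual norms}

\begin{lemma}[Convolutions]\label{lem:conv}
Let $f,g\in C^\infty(\T)$, where $f$ has mean zero. For $k\in\{1,2\}$ and
$1\le m\le2$,
\[
\|g*f\|_{L^m}\le\|\nabla^kg\|_{L^m}\|f\|_{-k},\qquad
\|\rho_\ell*f\|_{-1}\le\|f\|_{-1},\qquad
\|f-\rho_\ell*f\|_{-2}\le\ell\,\|f\|_{-1}.
\]
\end{lemma}

\begin{proof}
Pair with a smooth $\varphi$ and move the convolution onto $\varphi$. With
$\check g(x)=g(-x)$, the three claims follow in turn from
\begin{gather*}
\|\nabla^k(\check g*\varphi)\|_{L^\infty}
\le\|\nabla^kg\|_{L^m}\|\varphi\|_{L^{m'}},\qquad
\|\nabla(\rho_\ell*\varphi)\|_{L^\infty}\le\|\nabla\varphi\|_{L^\infty},\\
\|\nabla(\varphi-\rho_\ell*\varphi)\|_{L^\infty}
\le\ell\,\|\nabla^2\varphi\|_{L^\infty}.\qedhere
\end{gather*}
\end{proof}

\begin{lemma}[The nonlinearity]\label{lem:bilinear}
Let $f,g\in C^\infty(\T)$, and let $m_1,m_2\ge1$ satisfy
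$1\le\frac1{m_1}+\frac1{m_2}<\frac32$. Then
\[
\|N(f,f)\|_{-1}\le\|f\|_{L^2}^2,\qquad
\|N(f,g)\|_{-2}\lesssim\|f\|_{L^{m_1}}\|g\|_{L^{m_2}}.
\]
\end{lemma}

\begin{proof}
The first bound holds because
$\|f\,\mathcal R^\perp f\|_{L^1}\le\|f\|_{L^2}^2$. For the second, let
$\|\nabla^2\varphi\|_{L^\infty}\le1$, and let $|x-y|$ denote the distance on
$\T$. By \eqref{eq:sym},
\[
|\langle N(f,g),\varphi\rangle|
\lesssim\iint\frac{|f(x)|\,|g(y)|}{|x-y|}\,dx\,dy .
\]
Define $m$ by $\frac1m=2-\frac1{m_1}-\frac1{m_2}$. Then $1\le m<2$, so
$|x|^{-1}\in L^m(\T)$, and Young's convolution inequality gives the claim.
\end{proof}

\end{document}
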